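\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cl}{\mathrm{Cl}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A Short Proof of the Generation Criterion for Thompson's Groups $F_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Golan and E.~Sapir gave four conditions which together imply that a subset of
the Higman--Thompson group $F_n$ generates $F_n$. We give a short proof of
their theorem which uses only two of the conditions: a subgroup equals $F_n$ if
and only if its closure contains the derived subgroup and it maps onto the
abelianization. Hence the generation problem in $F_n$ is solvable, and maximal
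subgroups of infinite index in $F_n$ are closed. As an application, we also
shorten their proof that $F_n$ has a maximal subgroup of infinite index which
is isomorphic to $F_{2n-1}$ and has no fixed point in $(0,1)$.
\end{abstract}

\section{Introduction}\label{s:intro}

For $n\ge2$, the Higman--Thompson group $F_n$ is made up of the increasing
piecewise-linear homeomorphisms of $[0,1]$ with slopes in $n^{\Z}$ and finitely
many breakpoints, all in $\Z[\frac1n]$. The first member of the family is
Thompson's group $F=F_2$, and the general case was developed by Brown
\cite{Br}.

The generation problem for $F_n$ is to decide whether a given finite set of
elements generates the group. Golan solved it for $F$ in \cite{G1}. Her solution
is based on the \emph{core} of a subgroup $H$, an automaton due to Guba and
M.~Sapir which first appeared in \cite{GMS}. The elements accepted by the core
form the \emph{closure} $\Cl(H)$. They are the elements that can be assembled
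from finitely many pieces of elements of $H$.

Golan and E.~Sapir \cite[Theorem 1.1]{GES} proved that a subgroup
$H=\langle X\rangle$ of $F_n$ is equal to $F_n$ under four hypotheses. The first
two are conditions (1) and (2) below. Their condition (3) requires, in every
orbit of $F_n$ on $\Z[\frac1n]\cap(0,1)$, a point fixed by an element of $H$
with slope $1$ on its left and slope $n$ on its right. Their condition (4)
requires certain paths to have a common endpoint in a second automaton, the
semi-core of $X$. We prove their theorem without (3) and (4).

\begin{Theorem}\label{t:main}
Let $n\ge2$ and $H\le F_n$. Then $H=F_n$ if and only if
\begin{itemize}
\item[$(1)$] $[F_n,F_n]\subseteq\Cl(H)$, and
\item[$(2)$] $H[F_n,F_n]=F_n$.
\end{itemize}
\end{Theorem}

For $n=2$ this is a theorem of Golan \cite{G2}, whose proof builds on
\cite{G1}. For general $n$ it answers Problems 6.1 and 6.2 of \cite{GES}. It has
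the following consequences, as anticipated in \cite[Section 6]{GES}. Both were
known for $n=2$ \cite{G1,G2}, and the second is listed as open for $n>2$ in
\cite{G3}.

\begin{Corollary}\label{c:main}
Let $n\ge2$. The generation problem in $F_n$ is solvable, and every maximal
subgroup $M$ of infinite index in $F_n$ satisfies $\Cl(M)=M$.
\end{Corollary}

The proof of Theorem \ref{t:main} consists of three short lemmas. The first says
that an element $g\in F_n$ agrees with an element of $H$ near any given point.
The other two glue these local approximations, so that $g$ agrees with an
element of $H$ on $[a,1]$ for any $a>0$. Then $[H,H]$ is normal in $F_n$, and
the simplicity of $[F_n,F_n]$ finishes the proof.

The plan of matching a given element on a long interval and then passing to
commutators comes from \cite[Section 7]{G1} and \cite[Section 3]{GES}. So does
the device of lengthening, by conjugation, an interval on which an element is
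trivial. There the device is used to correct a tree diagram one branch at a
time. Here it is applied to the quotient of two elements of $H$ that agree on an
interval. This makes the semi-core, the induction over branches and the
correction of slopes at the endpoints unnecessary. Condition (3) is removed by
summing germs along an orbit, a transfer construction of the kind used by Belk,
Hyde and Matucci \cite{BHM} to study abelianizations of finite germ extensions.

The criterion of \cite{GES} was applied there to maximal subgroups. Savchuk
\cite{Sav1,Sav2} showed that stabilizers of points of $(0,1)$ are maximal in
$F$. Maximal subgroups of infinite index with no fixed point in $(0,1)$ were
found in $F$ by Golan and M.~Sapir \cite{GMS}, and in $F_3$ by Aiello and
Nagnibeda \cite{AN}, who asked for such subgroups in every $F_n$. We reprove the
answer given in \cite[Theorem 1.2]{GES}.

\begin{Theorem}[Golan and E.~Sapir]\label{t:max}
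For each $n\ge2$ there is a maximal subgroup $M$ of infinite index in $F_n$ such
that $M\cong F_{2n-1}$ and $M$ has no fixed point in $(0,1)$.
\end{Theorem}

We use the substitution rules of \cite[Section 5]{GES}, with shifted indices and
a different root. The verification is done directly on trees, with no semigroup
presentations and no characterization of core automata.

Section \ref{s:pre} fixes notation and states the published facts that we use.
Theorem \ref{t:main} and Corollary \ref{c:main} are proved in Section
\ref{s:gen}, and Theorem \ref{t:max} in Section \ref{s:max}. Section
\ref{s:further} contains a question left open by the method.

\section{Preliminaries}\label{s:pre}

\subsection{Preliminaries on $F_n$}

We compose maps from right to left, unlike \cite{GES}. Points of $\Z[\frac1n]$
are called \emph{$n$-adic}. A \emph{word} is a finite string $u$ of digits from
$\{0,\dots,n-1\}$. We write $[u]$ for the closed interval of numbers with a base
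$n$ expansion beginning with $u$, and $t(u)$ for the digit sum of $u$ modulo
$n-1$. A word is \emph{inner} if $[u]\subset(0,1)$.

Words are the vertices of the infinite rooted $n$-ary tree, the children of $u$
being $u0,\dots,u(n-1)$. A vertex together with its children is a \emph{caret}.
A \emph{tree} is obtained from the root by finitely many times attaching a caret
at a leaf. We number its leaves $0,1,2,\dots$ from left to right. Every element
of $F_n$ is given by a \emph{tree diagram} $(T_1,T_2)$, a pair of trees with
equally many leaves. If $u$ and $v$ are leaves of $T_1$ and $T_2$ with the same
number, the element maps $[u]$ affinely onto $[v]$, and we say that it has the
\emph{pair of branches} $u\to v$. The diagram is unique up to adding and removing
common carets, that is, carets attached at paired leaves. It is \emph{reduced}
if none can be removed. See \cite{Br,CFP}.

By induction on the number of carets, leaf number $j$ of a tree has $t$-value
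$j$ modulo $n-1$. So $t(u)=t(v)$ for every pair of branches $u\to v$.
Conversely, let $u,v$ be inner words with $t(u)=t(v)$, and take trees having
them as leaves. By attaching carets at first and last leaves we can equalize the
numbers of leaves to the left of $u$ and $v$, and also the numbers to their
right. Hence some element of $F_n$ has the pair of branches $u\to v$. Every
point of $(0,1)$ lies in some $[u]$ with $u$ inner, and every open subinterval
of $(0,1)$ contains intervals $[v]$ with all values of $t(v)$. Therefore
\emph{every orbit of $F_n$ in $(0,1)$ is dense}.

\subsection{The core and closure of a subgroup of $F_n$}

Let $H\le F_n$. A map defined on an interval is \emph{piecewise-$H$} if the
interval can be cut at finitely many $n$-adic points into closed pieces, on each
of which the map agrees with an element of $H$. We define $\Cl(H)$ to be the
group of piecewise-$H$ elements of $F_n$. It contains $H$ and has the same
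orbits as $H$.

Write $u\sim_Hv$ if the increasing affine bijection $[u]\to[v]$ is
piecewise-$H$. This is an equivalence relation on words, and
\begin{equation}\label{e:children}
u\sim_Hv\quad\Longleftrightarrow\quad ui\sim_Hvi\ \text{ for all digits } i.
\end{equation}
If $u\sim_Hv$ for all pairs of branches $u\to v$ of a diagram, then the diagram
represents an element of $\Cl(H)$.

In \cite{GES} the closure is defined through the core. The two definitions are
known to agree (see \cite{G1} and \cite[Section 2.2]{GES}). We prove the
inclusion which guarantees that Theorem \ref{t:main} contains
\cite[Theorem 1.1]{GES}.

Let $X$ generate $H$. Regard the trees in the reduced diagrams of the elements
of $X$ as disjoint directed graphs, the edge from $u$ to $ui$ being labeled $i$.
Identify all the roots, and identify paired leaves. Then apply two kinds of
\emph{foldings} for as long as possible: merge two edges with the same origin
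and label, along with their ends; and merge two vertices with the same list of
$n$ children, along with their outgoing edges. The result is the \emph{core}. It
\emph{accepts} a diagram if, for each pair of branches $u\to v$, the words $u$
and $v$ label paths from the root to a common vertex.

\begin{Lemma}\label{l:core}
A diagram accepted by the core represents an element of $\Cl(H)$.
\end{Lemma}

\begin{proof}
Let $\mathcal A$ be the graph whose vertices are the $\sim_H$-classes, with one
edge labeled $i$ from the class of $u$ to the class of $ui$. By
\eqref{e:children}, $\mathcal A$ is well defined and admits no folding. Send
each vertex of each of the trees above to its class. This map preserves labels
and respects the identifications of roots and of paired leaves. Since
$\mathcal A$ admits no folding, the map descends to the core. The path labeled
$w$ from the root of $\mathcal A$ ends at the class of $w$. So $u\sim_Hv$
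whenever the paths $u$ and $v$ in the core have the same end.
\end{proof}

The core accepts the reduced diagram of every element of $H$
\cite[Section 3]{GMS}. We use this fact only for the algorithm in Corollary
\ref{c:main}.

\subsection{On the derived subgroup $[F_n,F_n]$}

By the chain rule, elements of $[F_n,F_n]$ have slope $1$ at $0$ and at $1$, so
they are the identity near both endpoints. We use the following results of Brown
\cite[Section 4]{Br}. Only the first is needed for Theorem \ref{t:main}.
\begin{itemize}
\item[(B1)] The group $[F_n,F_n]$ is infinite and simple.
\item[(B2)] The group $F_n$ has generators $x_0,\dots,x_{n-1}$ whose images form
a basis of $F_n/[F_n,F_n]\cong\Z^n$.
\item[(B3)] Let $F_{m,r}$ be the group defined by diagrams in the same way as
$F_m$, but with ordered forests of $r$ trees of arity $m$ in place of single
trees. Then $F_{m,r}\cong F_m$ for all $m\ge2$ and $r\ge1$.
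\end{itemize}

\section{On the generation problem}\label{s:gen}

\subsection{Sufficient conditions for generation}

Throughout this subsection $H$ satisfies conditions (1) and (2) of Theorem
\ref{t:main}. The group $\Cl(H)$ then contains $H[F_n,F_n]=F_n$. Thus every
element of $F_n$ is piecewise-$H$, and $H$ has the same orbits as $F_n$. In
particular, the orbits of $H$ in $(0,1)$ are dense. Also, $F_n$ has an element
with slope $1/n$ at $0$ and slope $1$ at $1$, so by (2) there is such an element
$f_0$ in $H$.

\begin{Lemma}\label{l:local}
For every $g\in F_n$ and $\alpha\in(0,1)$, some element of $H$ agrees with $g$
on a neighborhood of $\alpha$.
\end{Lemma}

\begin{proof}
Since $g$ is piecewise-$H$, we may assume that $\alpha$ is $n$-adic. On the
stabilizer of $\alpha$ in $F_n$ consider the homomorphism
\[
s(k)=\bigl(\log_nk'(\alpha^-),\ \log_nk'(\alpha^+)\bigr)\in\Z^2 .
\]
Two elements of the stabilizer agree near $\alpha$ exactly when they have the
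same image under $s$. Let $S$ be the image of the stabilizer of $\alpha$ in $H$.
Let $O$ be the orbit of $\alpha$, and for each $x\in O$ choose $r_x\in H$ with
$r_x(\alpha)=x$. For $k\in F_n$ and $x\in O$ put
\[
\gamma(k,x)=s\bigl(r_{k(x)}^{-1}\,k\,r_x\bigr)+S\ \in\ \Z^2/S .
\]
Then $\gamma(k_1k_2,x)=\gamma(k_1,k_2(x))+\gamma(k_2,x)$. Moreover,
$\gamma(k,x)=0$ if and only if $r_{k(x)}^{-1}kr_x$ agrees with an element of $H$
near $\alpha$, that is, if and only if $k$ agrees with an element of $H$ near
$x$. As $k$ is piecewise-$H$, this holds for all but finitely many $x$. Hence
\[
\Gamma(k)=\sum_{x\in O}\gamma(k,x)
\]
defines a homomorphism $F_n\to\Z^2/S$. It vanishes on $H$, and it vanishes on
$[F_n,F_n]$ because its target is abelian. By (2), $\Gamma=0$.

Choose $h_-,h_+\in H$ agreeing with $g$ on $[\alpha-\varepsilon,\alpha]$ and on
$[\alpha,\alpha+\varepsilon]$, respectively, for some $\varepsilon>0$. Let
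$k\in F_n$ be equal to $h_-$ on $[0,\alpha]$ and to $h_+$ on $[\alpha,1]$. Then
$\gamma(k,x)=0$ for all $x\ne\alpha$, so $\gamma(k,\alpha)=\Gamma(k)=0$. Thus
$k$ agrees near $\alpha$ with an element of $H$, and $k=g$ near $\alpha$.
\end{proof}

\begin{Remark}
The homomorphism $\Gamma$ is not needed for the theorem as stated in \cite{GES},
since their condition (3) gives Lemma \ref{l:local} at once. Indeed,
$h_-^{-1}g$ fixes $\alpha$ and has slope $1$ on its left. So it agrees near
$\alpha$ with a power of an $H$-conjugate of one of the elements provided by
(3).
\end{Remark}

\begin{Lemma}\label{l:push}
Let $0<a<y<z<1$. Then some $e\in H$ fixes $[z,1]$ pointwise and satisfies
$e(y)<a$.
\end{Lemma}

\begin{proof}
Each $H$-conjugate $f$ of $f_0$ has slope $1/n$ at $0$ and is the identity near
$1$. So it has a least positive fixed point $p(f)<1$, and $f^i(x)\to0$ as
$i\to\infty$ for all $x<p(f)$. Note that $p(hf_0h^{-1})=h(p(f_0))$.

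Since the orbits of $H$ are dense, we can choose a conjugate $f$ with
$y<p(f)<z$. For the same reason we can choose a conjugate $f_1$ which fixes
$[p(f),1]$ pointwise. Fix $i$ with $f^i(y)<p(f_1)$. The elements
$e_j=f^{-i}f_1^{\,j}f^i$ fix $[p(f),1]$ pointwise, because $f$ preserves this
interval. Also $e_j(y)\to0$ as $j\to\infty$. Take $e=e_j$ with $j$ large.
\end{proof}

\begin{Lemma}\label{l:glue}
For every $g\in F_n$ and $a\in(0,1)$, some element of $H$ agrees with $g$ on
$[a,1]$.
\end{Lemma}

\begin{proof}
Fix $g$, and let $x$ be the infimum of the numbers $a$ for which the assertion
holds. Since $g$ is piecewise-$H$, we have $x<1$. Suppose that $x>0$. By Lemma
\ref{l:local}, some $h_1\in H$ agrees with $g$ on an interval $[a,z]$ with
$0<a<x<z<1$. Choose $y\in(x,z)$ and $h_2\in H$ agreeing with $g$ on $[y,1]$.
Then $k=h_1^{-1}h_2$ is the identity on $[y,z]$.

Take $e$ as in Lemma \ref{l:push}. The conjugate $eke^{-1}$ is the identity on
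$[e(y),z]\supseteq[a,z]$. It equals $k$ on $[z,1]$, since $k$ preserves this
interval and $e$ fixes it pointwise. Hence $h_1eke^{-1}\in H$ equals $h_1$ on
$[a,z]$ and $h_2$ on $[z,1]$. So it agrees with $g$ on $[a,1]$, contradicting
$a<x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The conditions are clearly necessary. Assume that they hold, and let
$c\in[H,H]$ and $g\in F_n$. Choose $a\in(0,1)$ such that $c$ is the identity on
$[0,a]$. By Lemma \ref{l:glue} there is $h\in H$ such that $h^{-1}g$ is the
identity on $[a,1]$. Then $h^{-1}g$ commutes with $c$, so
\[
gcg^{-1}=hch^{-1}\in[H,H].
\]
Thus $[H,H]$ is normal in $F_n$. It is nontrivial, since an element of $H$ which
moves the least positive fixed point of $f_0$ does not commute with $f_0$. By
(B1), $[H,H]=[F_n,F_n]$, and now (2) gives $H=F_n$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Corollary \ref{c:main}]
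Given a finite set $X\subseteq F_n$, construct its core, which is a finite
graph. Then check
\begin{itemize}
\item[(i)] whether the core accepts the reduced diagrams of
$x_0,\dots,x_{n-1}$;
\item[(ii)] whether the image of $X$ generates $F_n/[F_n,F_n]\cong\Z^n$.
\end{itemize}
Both checks are effective, and both succeed if $X$ generates $F_n$. Conversely,
(i) gives $\Cl(\langle X\rangle)=F_n$ by Lemma \ref{l:core}, so (i) and (ii)
imply $\langle X\rangle=F_n$ by Theorem \ref{t:main}.

Now let $M$ be maximal of infinite index. Maximal subgroups of $\Z^n$ have
finite index, so $M$ does not contain $[F_n,F_n]$. Hence $M[F_n,F_n]=F_n$. By
Theorem \ref{t:main} we have $\Cl(M)\ne F_n$, and therefore $\Cl(M)=M$.
\end{proof}

\section{Maximal subgroups}\label{s:max}

Put $d=n-1$. We label every word by one of the symbols $c_0$, $c_d$ and $a_k$,
where $k\in\Z/2d\Z$. The root is labeled $c_0$, and the label of a vertex
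determines the labels of its $n$ children by the rules
\begin{align*}
c_j&\to a_ja_{j+1}\cdots a_{j+d} &&(j=0,d),\\
a_k&\to a_k\cdots a_{d-1}\ c_d\ a_1\cdots a_k &&(0\le k\le d),\\
a_k&\to a_k\cdots a_{2d-1}\ c_0\ a_{d+1}\cdots a_k &&(d<k<2d).
\end{align*}
In the second rule the first run is empty for $k=d$, and the last run is empty
for $k=0$. By induction on length, the index of the label of $u$ is congruent to
$t(u)$ modulo $d$. The nonempty words $0^l$ and $(n-1)^l$ are labeled $a_0$ and
$a_d$, respectively.

A vertex labeled $a_k$ has exactly one child with a $c$-label. The carets at the
vertex and at this child form the \emph{block} $B_k$. The $2n-1$ leaves of $B_k$
read $a_k,a_{k+1},\dots,a_{k+2d}$.

Call a tree \emph{admissible} if all its leaves have $a$-labels. Any tree
becomes admissible when carets are attached at its leaves with $c$-labels. The
admissible trees are exactly those obtained from the caret at the root by
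repeatedly attaching blocks. Consequently, leaf number $j$ of an admissible tree
is labeled $a_j$, and the number of the last leaf is $d$ modulo $2d$.

Let $M$ be the set of elements of $F_n$ having a diagram in which both trees are
admissible.

\begin{Lemma}\label{l:iso}
The set $M$ is a subgroup isomorphic to $F_{2n-1}$.
\end{Lemma}

\begin{proof}
Delete the caret at the root and contract each block to one $(2n-1)$-ary caret.
This is a bijection from admissible trees to forests of $n$ trees of arity
$2n-1$, and it preserves the numbering of leaves. Attaching a caret at leaf $j$
of a forest corresponds to attaching $B_j$ at leaf $j$ of the tree. The shape of
$B_j$ depends only on $j$, so adding a common caret to a pair of forests does
not change the element of $F_n$ given by the corresponding pair of trees. We
obtain a homomorphism $F_{2n-1,n}\to F_n$ with image $M$. It is injective,
because $(T_1,T_2)$ represents the identity only if $T_1=T_2$. Now apply (B3).
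\end{proof}

\begin{Lemma}\label{l:same}
If two inner words $u,v$ have the same label, then $u\sim_Mv$. Every orbit of
$M$ in $(0,1)$ is dense.
\end{Lemma}

\begin{proof}
Suppose first that the label is $a_k$. Take admissible trees having $u$ and $v$
as leaves. The numbers of leaves to the left of $u$ and of $v$ are positive and
congruent modulo $2d$, and the same holds on the right. Attaching blocks at
first and last leaves makes them equal, and gives an element of $M$ with the
pair of branches $u\to v$. For a $c$-label, apply this to the children of $u$
and $v$ and use \eqref{e:children}.

Every point of $(0,1)$ lies in some $[u]$ where $u$ is inner and has an
$a$-label. All $a$-labels occur in each block, so every open subinterval of
$(0,1)$ contains some $[v]$ where $v$ has the same label as $u$. This proves
density.
\end{proof}

\begin{Lemma}\label{l:ab}
We have $M[F_n,F_n]=F_n$.
\end{Lemma}

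\begin{proof}
For $g=(T_1,T_2)$ and $0<i<d$, let $N_i(g)$ be the number of carets of $T_1$
attached at words $w$ with $t(w)=i$, minus the same number for $T_2$. Paired
leaves have equal $t$-values, so $N_i(g)$ does not depend on the diagram. Hence
\[
\pi(g)=\bigl(\log_ng'(0^+),\ N_1(g),\ \dots,\ N_{d-1}(g),\ \log_ng'(1^-)\bigr)
\]
defines a homomorphism $F_n\to\Z^n$.

Fix an admissible tree whose last leaf has number $L>d$. Let $T^j$ be obtained
from it by attaching $B_j$ at leaf $j$, and let $g_j=(T^j,T^d)\in M$. The two
carets of $B_j$ are attached at words with $t$-values $j$ and $0$ modulo $d$.
The first leaf of $B_0$ and the last leaf of $B_L=B_d$ have depth one in their
blocks. It follows that $\pi(g_0),\pi(g_1),\dots,\pi(g_{d-1}),\pi(g_L)$ is the
standard basis of $\Z^n$. By (B2), $\pi$ induces a surjection $\Z^n\to\Z^n$,
which must be an isomorphism. Thus $\ker\pi=[F_n,F_n]$ and $\pi(M)=\Z^n$.
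\end{proof}

\begin{Lemma}\label{l:over}
If $g\in F_n\setminus M$ and $K=\langle M,g\rangle$, then
$[F_n,F_n]\subseteq\Cl(K)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{l:same}, $\sim_K$ induces an equivalence relation $\sim$ on the
labels of inner words. By \eqref{e:children}, two such labels are equivalent if
and only if their children are equivalent position by position.

Take a diagram $(T_1,T_2)$ of $g$ with $T_1$ admissible. Then $T_2$ is not
admissible, so there is a pair of branches $u\to v$ with labels $a_k$ and $c_j$.
The word $v$ is nonempty and has a $c$-label, so it is inner, and hence so is
$u$. Thus $a_k\sim c_j$, and $k\in\{0,d\}$ because $t(u)=t(v)=0$. The relevant
rules are
\begin{align*}
a_0&\to a_0\ a_1\cdots a_{d-1}\ c_d, &
c_0&\to a_0\ a_1\cdots a_{d-1}\ a_d,\\
a_d&\to c_d\ a_1\cdots a_{d-1}\ a_d, &
c_d&\to a_d\ a_{d+1}\cdots a_{2d-1}\ a_0 .
\end{align*}
Comparing children, we see that $a_0\sim c_0$ implies $c_d\sim a_d$, and that
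$a_d\sim c_0$ implies $c_d\sim a_0$. So in every case $c_d\sim a_0$ or
$c_d\sim a_d$. Each of these gives $a_0\sim a_d$ and $a_i\sim a_{i+d}$ for
$0<i<d$. This in turn gives $c_0\sim c_d$, if $c_0$ labels an inner word.
Therefore any two inner words with the same $t$-value are $\sim_K$-equivalent.

In a diagram of an element of $[F_n,F_n]$, the first and last pairs of branches
have the form $w\to w$. All other pairs consist of inner words with equal
$t$-values. So the element belongs to $\Cl(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:max}]
By Lemma \ref{l:iso}, $M\cong F_{2n-1}$. Its abelianization has rank $2n-1>n$,
so $M\ne F_n$. By Lemmas \ref{l:ab} and \ref{l:over} and Theorem \ref{t:main},
$\langle M,g\rangle=F_n$ for every $g\notin M$. Hence $M$ is maximal. By (B1),
every subgroup of finite index in $F_n$ contains $[F_n,F_n]$. The subgroup $M$
does not, by Lemma \ref{l:ab}, so its index is infinite. By Lemma \ref{l:same},
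it has no fixed point in $(0,1)$.
\end{proof}

\section{Further research}\label{s:further}

Our argument for the inclusion $[F_n,F_n]\le H$ relies on condition (2) to make
$\Gamma$ vanish and to provide the element $f_0$. For $F$, Golan \cite{G1}
characterized the subgroups containing the derived subgroup with no assumption
on their image in the abelianization. We have not addressed the corresponding
question for $n>2$.

\begin{Problem}
Let $H\le F_n$ satisfy condition $(1)$ of Theorem \ref{t:main} and condition
$(3)$ of \cite[Theorem 1.1]{GES}. Must $H$ contain $[F_n,F_n]$?
\end{Problem}

\end{document}
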